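\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmH}{Theorem H}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\uC}{\underline{\mathcal C}}
\newcommand{\GS}{\mathfrak S}
\newcommand{\SG}{\mathcal S_{\mathfrak S}}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rkE}{\operatorname{\underline{rk}}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\EA}{\operatorname{EA}}
\newcommand{\up}[1]{\lceil #1\rceil}

\begin{document}

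\title{Orbit counting on semimatroids via commuting averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Delucchi and Riedel that counting orbits of a suitable group action on a semimatroid produces an arithmetic matroid, whose Tutte polynomial has a Crapo-type expansion. One orbit count gives the product formula for multiplicities. Positivity then follows from the joint eigenspace decomposition of commuting averaging operators. We also correct one of the two statistics in the expansion, and show that positivity can fail for translative actions that are not normal.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the passage from a group action on a semimatroid to an arithmetic matroid, discovered by Delucchi and Riedel \cite{DR}. We show that it needs only a direct count of orbits and a little linear algebra.
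\medskip

\noindent{\bf Motivation.}
Arithmetic matroids \cite{dAM,BM} are matroids with a multiplicity function subject to divisibility conditions, a product rule and a positivity axiom (P). For a list of integer vectors, Br\"and\'en and Moci prove (P) by counting lattice points of zonotopes and layers of toric arrangements. The same count gives an expansion of the arithmetic Tutte polynomial over bases \cite[Theorem 6.3]{BM}.

The main result of \cite{DR}, stated there as Theorems B, C and H, extends this to multiplicities that count orbits of central sets in a semimatroid.\footnote{Numbered items of \cite{DR} refer to the arXiv version. Its main theorems are lettered in order of appearance, and we keep those letters.} The hard step is (P). It is approached in \cite[\S7]{DR} through a recursive choice of orbit representatives, from which a diagram of injections is built for each molecule. We know of no other proof in this generality. Later work has studied the quotient posets: Bibby axiomatizes their structure \cite{Bi}, and D'Al\`i and Delucchi prove that they are Cohen--Macaulay in characteristic zero for certain actions of free abelian groups \cite{DD}.
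\medskip

\noindent{\bf Results.}
Our observation is that, for a normal action, each orbit of the ground set is a group on which $G$ acts from the left. The right multiplications then permute a \emph{finite} set of orbits, so we can average over them even when $G$ is infinite and nonabelian. We obtain the following.
\begin{itemize}
\item[--] A proof of Theorems B and C under their original hypotheses. The core consists of Proposition \ref{prop:count} and Lemma \ref{lem:avg}.
\item[--] A proof of the expansion over bases (Theorem H), without the assumption that the quotient is a semimatroid. One change of statement is unavoidable: with the statistic $\iota$ as defined in \cite{DR}, the formula is false (Example \ref{ex:cube}). We redefine $\iota$, and keep the index sets and the other statistic.
\item[--] A translative action that violates (P) (Example \ref{ex:circle}). Thus normality cannot be dropped from Theorem B. This contradicts \cite[Proposition 7.28]{DR}, through which the original proof passes.
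\item[--] A direct proof of the companion result on matroids over $\ZZ$ (Theorem D).
\end{itemize}
Theorems E, F and G of \cite{DR}, on the cryptomorphism, the characteristic polynomial and deletion--contraction, are neither used nor treated here.

Several ingredients are not ours. The proofs of Theorem A, Lemma \ref{lem:lift} and axiom (A.1.1) are condensed from \cite{DR}. Factoring the Tutte sum over a molecule, and evaluating its $y$-factor, follows \cite[\S\S4, 6]{BM}. Decomposing a function space by commuting averages is the standard treatment of orthogonal partitions in statistics \cite{Tj}. For finite groups acting on posets, reading alternating sums of orbit numbers as dimensions goes back to Stanley \cite{St}. The only nontrivial result that our proofs quote is the partition into activity intervals (Proposition \ref{prop:crapo}), which is needed for Theorem H alone.
\medskip

\noindent{\bf Structure of the paper.}
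Section \ref{sec:obj} collects definitions, Section \ref{sec:over} states the theorems, and Section \ref{sec:ex} contains the two examples. The proofs occupy Sections \ref{sec:mat}--\ref{sec:tutte}, with the hypotheses on the action growing stronger up to Section \ref{sec:arith}.

\section{The objects involved}\label{sec:obj}

\subsection{Finitary semimatroids}
We write $X\cup s$ for $X\cup\{s\}$.

\begin{definition}[\cite{Ar,DR}]
Let $\CC$ be a nonempty finite-dimensional simplicial complex with vertex set $S$, possibly infinite. Its members are called \emph{central}. Given $\rk:\CC\to\mathbb N$, the triple $(S,\CC,\rk)$ is a \emph{finitary semimatroid} if, for all $X,Y\in\CC$:
\begin{itemize}
\item[(R1)] $\rk(X)\le |X|$;
\item[(R2)] $X\subseteq Y$ implies $\rk(X)\le\rk(Y)$;
\item[(R3)] $X\cup Y\in\CC$ implies $\rk(X\cup Y)+\rk(X\cap Y)\le\rk(X)+\rk(Y)$;
\item[(CR1)] $\rk(X)=\rk(X\cap Y)$ implies $X\cup Y\in\CC$;
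\item[(CR2)] $\rk(X)<\rk(Y)$ implies $X\cup s\in\CC$ for some $s\in Y\setminus X$.
\end{itemize}
A triple satisfying (R1)--(R3) is \emph{locally ranked}. A matroid is the case where $S$ is finite and every set is central.
\end{definition}

\begin{remark}\label{rem:closure}
In a finitary semimatroid, suppose that $X\cup s_1,\dots,X\cup s_k$ are central of rank $\rk(X)$. Then their union is central of rank $\rk(X)$. This follows by induction, applying (CR1) and (R3) to $X\cup s_k$ and $X\cup\{s_1,\dots,s_{k-1}\}$.
\end{remark}

A \emph{molecule} of a locally ranked triple is a triple $(R,F,T)$ of disjoint sets with central union such that
\[
\rk(R\cup I\cup L)=\rk(R)+|I|\qquad\text{for all } I\subseteq F,\ L\subseteq T.
\]

\begin{proposition}[{Crapo \cite{Cr}, see \cite[Proposition 4.4]{BM}; Ardila \cite[Proposition 9.11]{Ar}}]\label{prop:crapo}
Consider a matroid, or a finite semimatroid, with a totally ordered ground set. For a basis $B$, let $\IA(B)$ and $\EA(B)$ be the sets of internally and externally active elements, and put $R_B:=B\setminus\IA(B)$. Then each $(R_B,\IA(B),\EA(B))$ is a molecule, and the intervals $[R_B,B\cup\EA(B)]$ partition the family of central sets.
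\end{proposition}

\subsection{Arithmetic pairs and matroids over $\ZZ$}

\begin{definition}[\cite{BM,DR}]
A finite locally ranked triple, with a positive integer $m(A)$ for each central set $A$, is \emph{arithmetic} if the following hold for all molecules $(R,F,T)$ and all central sets $A\cup e$.
\begin{itemize}
\item[(P)] $\rho(R,F,T):=\sum_{I\subseteq F,\,L\subseteq T}(-1)^{|F\setminus I|+|L|}\,m(R\cup I\cup L)\ge0$.
\item[(A.1.1)] If $\rk(A\cup e)=\rk(A)$, then $m(A\cup e)$ divides $m(A)$.
\item[(A.1.2)] If $\rk(A\cup e)>\rk(A)$, then $m(A)$ divides $m(A\cup e)$.
\item[(A2)] $m(R)\,m(R\cup F\cup T)=m(R\cup F)\,m(R\cup T)$.
\end{itemize}
It is \emph{pseudo-arithmetic} if (P) holds.
\end{definition}

Write $A^c:=E\setminus A$. The \emph{dual} of an arithmetic matroid $(E,\rk,m)$ has rank function $|A|+\rk(A^c)-\rk(E)$ and multiplicity $m(A^c)$.

A \emph{realizable matroid over $\ZZ$} \cite{FM} is an assignment $A\mapsto M(A)\cong N/\langle z_a: a\in A\rangle$, where $(z_e)_{e\in E}$ is a list in a finitely generated abelian group $N$. Its underlying arithmetic matroid gives $A$ the rank $\operatorname{rank}M(\emptyset)-\operatorname{rank}M(A)$, and as multiplicity the order of the torsion subgroup of $M(A)$.

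\section{Overview of the setting and the theorems}\label{sec:over}

\subsection{Actions and their multiplicities}
Throughout, $\GS$ is an action of a group $G$ on a finitary semimatroid $(S,\CC,\rk)$. That is, $G$ acts on $S$ and preserves $\CC$ and $\rk$. As in \cite{DR}, we assume that $\CC/G$ is finite.

Let $E:=S/G$. For $X\subseteq S$ let $\underline X\subseteq E$ be the set of orbits that $X$ meets. For $A\subseteq E$ let $X_A:=\{s\in X: Gs\in A\}$, and put
\begin{gather*}
\up A:=\{X\in\CC:\underline X=A\},\qquad m(A):=|\up A/G|,\\
\rkE(A):=\max\{\rk(X): X\in\CC,\ \underline X\subseteq A\}.
\end{gather*}
Let $\uC:=\{\underline X: X\in\CC\}$ and $\SG:=(E,\uC,\rkE)$. Note that $m(A)=0$ exactly when $A\notin\uC$.

\begin{definition}
The action is
\begin{itemize}
\item[--] \emph{centered} if $E\in\uC$;
\item[--] \emph{weakly translative} if $\{s,gs\}\in\CC$ implies $\rk(\{s,gs\})=\rk(\{s\})$;
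\item[--] \emph{translative} if $\{s,gs\}\in\CC$ implies $gs=s$;
\item[--] \emph{normal} if $\stab(s)$ is normal in $G$ for every $s\in S$;
\item[--] \emph{almost-arithmetic} if it is translative and normal.
\end{itemize}
\end{definition}

For an almost-arithmetic action, all points of an orbit $e\in E$ have the same stabilizer $N_e$, and $\Gamma_e:=G/N_e$ acts simply transitively on $e$. Let $\Gamma^A:=\prod_{e\in A}\Gamma_e$, with diagonal map $h_A:G\to\Gamma^A$. A set $X\in\up A$ has exactly one point $s_e$ in each $e\in A$, and we put
\[
\gamma.X:=\{\gamma_e s_e: e\in A\},\qquad W(X):=\{\gamma\in\Gamma^A:\gamma.X\in\CC\}.
\]
The action is \emph{arithmetic} if every $W(X)$ is a subgroup of $\Gamma^A$. In that case $W(\gamma.X)=W(X)\gamma^{-1}=W(X)$ for $\gamma\in W(X)$, so we may write $W(A)$.

\begin{thmA}
The function $\rkE$ is a polymatroid rank function. It is a matroid rank function if and only if $\GS$ is weakly translative. In that case $\SG$ is locally ranked and satisfies {\rm(CR2)}, and it is a matroid if and only if $\GS$ is centered.
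\end{thmA}

\begin{thmB}
If $\GS$ is almost-arithmetic, then $(\SG,m)$ satisfies {\rm(P)}, {\rm(A.1.2)} and {\rm(A2)}. In particular it is pseudo-arithmetic.
\end{thmB}

\begin{thmC}
If $\GS$ is arithmetic, then $(\SG,m)$ is arithmetic. If $\GS$ is also centered, then $(E,\rkE,m)$ is an arithmetic matroid.
\end{thmC}

\begin{thmD}
Let $\GS$ be arithmetic and centered, with every $\Gamma_e$ cyclic. Then $M(A):=\Gamma^{A^c}/h_{A^c}(G)$ defines a realizable matroid over $\ZZ$. If every $\Gamma_e$ is infinite, its underlying matroid is dual to $(E,\rkE)$. If moreover every $W(A)$ is pure in $\Gamma^A$, then
\[
M(A)\cong\ZZ^{|A^c|-\rkE(A^c)}\oplus W(A^c)/h_{A^c}(G),
\]
and the underlying arithmetic matroid is dual to $(E,\rkE,m)$.
\end{thmD}

\subsection{The Tutte polynomial}
The Tutte polynomial of the action is
\[
T_\GS(x,y):=\sum_{A\subseteq E}m(A)\,(x-1)^{\rkE(E)-\rkE(A)}(y-1)^{|A|-\rkE(A)}.
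\]

\begin{definition}\label{def:stat}
Let $\GS$ be translative, and let $(R,F,T)$ be a molecule of the matroid $(E,\rkE)$ with $R\in\uC$.

(i) For $c=GX\in\up R/G$, let $T(c)$ be the set of $t\in T$ such that $X\cup s\in\CC$ for some $s\in t$. Put $\eta_T(c):=|T(c)|$.

(ii) Fix an orbit $c_0\in\up R/G$. Let $\XX(R,F)$ be the set of orbits $GY\in\up{R\cup F}/G$ with $Y_R\in c_0$, totally ordered in any way. For $I\subseteq F$, let $V_I$ be the space of functions $v:\XX(R,F)\to\mathbb Q$ such that $v(GY)$ depends only on the orbit of $Y_{R\cup I}$. Say that $p$ \emph{leads} $v$ if $p$ is the first point at which $v$ is nonzero. Put
\[
\iota(p):=|F|-\min\Big\{d:\ p\text{ leads some function in }\textstyle\sum_{|I|\le d}V_I\Big\}.
\]
The minimum exists because $V_F$ contains every function.
\end{definition}

The set $\XX(R,F)$ and the statistic $\eta$ are those of \cite{DR}; only $\iota$ is new.

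\begin{thmH}
Let $\GS$ be almost-arithmetic and order $E$ totally. Take bases and activities in the matroid $(E,\rkE)$ or, if $\SG$ is a semimatroid, in $\SG$. Then
\[
T_\GS(x,y)=\sum_{B}\Bigg(\sum_{p\in\XX(R_B,\IA(B))}x^{\iota(p)}\Bigg)\Bigg(\sum_{c\in\up{R_B}/G}y^{\eta_{\EA(B)}(c)}\Bigg).
\]
\end{thmH}

\section{Two examples}\label{sec:ex}

Nothing in this section is used in the proofs. Let $S$ be the disjoint union of nonempty sets $S_1,\dots,S_n$. Call a set central if it meets each $S_i$ at most once, and let its rank be its size. This is a finitary semimatroid. An action whose orbits are the $S_i$ is translative and centered. Writing $E=\{1,\dots,n\}$, the number $m(A)$ counts orbits on $\prod_{i\in A}S_i$, and $(\emptyset,E,\emptyset)$ is a molecule.

\begin{example}[The original statistic]\label{ex:cube}
Let $n=3$, let each $S_i$ be a copy of $\{0,1\}$, and let $G=\ZZ/2$ exchange $0$ and $1$ in all copies. The action is arithmetic. Sets of size $0,1,2,3$ have multiplicities $1,1,2,4$, so $T_\GS=x^3+3x$. The only basis is $E$, and $\XX(\emptyset,E)$ consists of the orbits $p_0,p_1,p_2,p_3$ of $000$, $100$, $010$, $001$. Our $\iota$ takes the values $3,1,1,1$.

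Now run the construction of \cite[\S7.2]{DR} with base points $0$. It orders the four orbits, as $p_0,p_1,p_2,p_3$ up to a permutation of the coordinates. It then embeds $\up I/G$ into $\up E/G$ by sending each orbit to the first $p_j$ above it. The image is $\{p_0\}$ when $|I|\le1$. For $I=\{1,2\},\{1,3\},\{2,3\}$ the images are
\[
\{p_0,p_1\},\qquad\{p_0,p_1\},\qquad\{p_0,p_2\}.
\]
The first two meet in more than the image for $\{1\}$, contrary to \cite[Lemma 7.25(a)]{DR}. The statistic of \cite[Definition 8.7]{DR} is $3-|I|$, for $I$ minimal such that its image contains the given point. Its values are $3,1,1,0$, which gives $x^3+2x+1\ne T_\GS$.
\end{example}

\begin{example}[Translativity does not imply (P)]\label{ex:circle}
Let $S_1,\dots,S_4$ be the sets of nonzero points of the circle $\mathbb R/\ZZ$ whose order is a power of $2$, $3$, $5$, $7$ respectively. They are disjoint, countable, dense and stable under negation. Let $G$ be the group of permutations of their union that map each $S_i$ onto itself and either preserve or reverse the cyclic order. Let $S_5=\{+,-\}$, with the reversing permutations exchanging the two signs.

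By density and a back-and-forth argument, every bijection of finite subsets that respects the $S_i$ and the cyclic order extends to an order-preserving element of $G$. Hence, for $A\subseteq\{1,2,3,4\}$, the number $m(A\cup5)$ counts the cyclic orders of $A$, and $m(A)$ counts them up to reversal:
\[
\begin{array}{c|ccccc}
|A|&0&1&2&3&4\\\hline
m(A\cup 5)&1&1&1&2&6\\
m(A)&1&1&1&1&3
\end{array}
\]
Therefore $\rho(\emptyset,E,\emptyset)=(6-3)-4(2-1)=-1$. The Tutte polynomial is $x^5+6x-1$.
\end{example}

\section{The underlying matroid}\label{sec:mat}

Call $X\in\CC$ \emph{saturated in $A$} if it is maximal among the central sets with $\underline X\subseteq A$. Since $\CC$ is finite-dimensional, every central set with $\underline X\subseteq A$ extends to one that is saturated in $A$. By (CR2), a set saturated in $A$ has rank $\rkE(A)$.

\begin{proof}[Proof of Theorem A]
Clearly $\rkE$ is monotone and $\rkE(\emptyset)=0$. Choose $X\subseteq Y\subseteq Z$ saturated in $A\cap B$, $A$ and $A\cup B$ respectively. Maximality gives $Y\cap Z_B=X$ and $Y=Z_A$, so $Y\cup Z_B=Z$. Applying (R3) to $Y$ and $Z_B$ shows that $\rkE$ is submodular.

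Hence $\rkE$ is a matroid rank function if and only if $\rkE(\{e\})\le1$ for all $e$. For a weakly translative action this holds by Remark \ref{rem:closure}. Conversely, if $\rk(\{s,gs\})>\rk(\{s\})$, then (R3) excludes $\rk(\{s\})=0$, so $\rkE(\{Gs\})\ge2$.

For (CR2), let $A,B\in\uC$ with $\rkE(A)<\rkE(B)$. Take $X\in\up A$ saturated in $A$, and $Y$ saturated in $B$. Then $X\cup s\in\CC$ for some $s\in Y\setminus X$, and $Gs\notin A$ by maximality. So $Gs\in B\setminus A$ and $A\cup\{Gs\}\in\uC$. Finally, $\uC=2^E$ if and only if $E\in\uC$.
\end{proof}

\section{Translative actions}\label{sec:trans}

Let $\GS$ be translative. A central set meets each orbit at most once. So every $X\in\up A$ is saturated in $A$, and $\rk(X)=\rkE(A)$.

\begin{lemma}\label{lem:lift}
Let $X\in\up A$ and $e\in E\setminus A$.
\begin{itemize}
\item[(a)] If $\rkE(A\cup e)>\rkE(A)$, then $X\cup s\in\CC$ for every $s\in e$.
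\item[(b)] If $\rkE(A\cup e)=\rkE(A)$, then $X\cup s\in\CC$ for at most one $s\in e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $Y\in\CC$ with $\underline Y\subseteq A\cup e$ and $\rk(Y)>\rk(X)$. It must meet $e$, so after translating it we have $Y\cap e=\{s\}$. By (CR2), some element of $Y\setminus X$ can be added to $X$. As $X$ is saturated in $A$, that element is $s$.

(b) If $X\cup s$ and $X\cup s'$ are central, both have rank $\rk(X)$. By (CR1) their union is central, so $s=s'$.
\end{proof}

By (a), every independent set $B$ of $(E,\rkE)$ lies in $\uC$, and $\up B$ consists of all transversals of $B$.

From now on $(R,F,T)$ denotes a molecule of the matroid $(E,\rkE)$ with $R\in\uC$. This covers all molecules of $\SG$. For $I\subseteq F$ let $\Omega_I:=\prod_{f\in I}f$, the product of the orbits in $I$.

\begin{proposition}\label{prop:count}
For all $I\subseteq F$ and $L\subseteq T$,
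\[
m(R\cup I\cup L)=\sum_{\substack{c=GX\in\up R/G\\ L\subseteq T(c)}}|\Omega_I/\stab(X)|.
\]
\end{proposition}

\begin{proof}
Sort the orbits $GY\in\up{R\cup I\cup L}/G$ by the orbit $c$ of $Y_R$. Those belonging to $c=GX$ correspond to the $\stab(X)$-orbits of sets $Y$ with $Y_R=X$. There is no such $Y$ unless $L\subseteq T(c)$.

Suppose that $L\subseteq T(c)$. By Remark \ref{rem:closure} and Lemma \ref{lem:lift}(b), $X$ extends to exactly one $X'\in\up{R\cup L}$. By uniqueness, $\stab(X)$ fixes $X'$. Each $f\in I$ raises the rank, so by Lemma \ref{lem:lift}(a) the sets $Y$ arise by adding to $X'$ an arbitrary point of each $f\in I$. Thus they form a copy of the $\stab(X)$-set $\Omega_I$.
\end{proof}

\section{Almost-arithmetic actions}\label{sec:almost}

Now let $\GS$ also be normal. Every $X\in\up R$ then has the same stabilizer $N_R:=\bigcap_{e\in R}N_e$, where $N_\emptyset=G$. With $k(I):=|\Omega_I/N_R|$, Proposition \ref{prop:count} reads
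\begin{equation}\label{eq:prod}
m(R\cup I\cup L)=k(I)\cdot\big|\{c\in\up R/G: L\subseteq T(c)\}\big|=k(I)\,m(R\cup L).
\end{equation}
Each $k(I)$ is finite, since $m(R\cup I)=k(I)\,m(R)$ and $m(R)>0$.

The proof of Proposition \ref{prop:count} identifies $\XX(R,F)$ with $\Omega_F/N_R$. So $V:=V_F$ is the space of $N_R$-invariant functions $\Omega_F\to\mathbb Q$. The subspace $V_I$ consists of those that depend only on the coordinates in $I$, and $\dim V_I=k(I)$.

\begin{lemma}\label{lem:avg}
There is a decomposition $V=\bigoplus_{J\subseteq F}U_J$ with $V_I=\bigoplus_{J\subseteq I}U_J$ for every $I\subseteq F$. In particular,
\begin{equation}\label{eq:k}
k(I)=\sum_{J\subseteq I}\dim U_J.
\end{equation}
\end{lemma}

\begin{proof}
Choose a point in each $f\in F$ to identify $f$ with the group $\Gamma_f$, on which $G$ acts by left multiplication. Right multiplication by $\Gamma_f$ in the coordinate $f$ commutes with the action of $G$ on $\Omega_F$. It therefore induces a group $K_f$ of permutations of the finite set $\Omega_F/N_R$. Define an operator on $V$ by
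\[
\pi_f:=\frac1{|K_f|}\sum_{\sigma\in K_f}\sigma .
\]
This is a projection onto the $K_f$-invariant functions. Since $\Gamma_f$ is transitive on $f$, these are the functions independent of the coordinate $f$.

Different $K_f$ act on different coordinates, so the projections $\pi_f$ commute. Hence $V$ is the direct sum of their joint eigenspaces
\[
U_J:=\{v\in V:\ \pi_fv=0\text{ for }f\in J,\ \ \pi_fv=v\text{ for }f\in F\setminus J\}.
\]
A function lies in $V_I$ exactly when it is fixed by all $\pi_f$ with $f\notin I$, that is, when it lies in $\bigoplus_{J\subseteq I}U_J$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{eq:prod}, both sides of (A2) equal $k(F)\,m(R)\,m(R\cup T)$. Axiom (A.1.2) is \eqref{eq:prod} for the molecule $(A,\{e\},\emptyset)$. Finally, \eqref{eq:prod} and M\"obius inversion of \eqref{eq:k} give
\begin{align*}
\rho(R,F,T)&=\Big(\sum_{I\subseteq F}(-1)^{|F\setminus I|}k(I)\Big)\Big(\sum_{c\in\up R/G}\ \sum_{L\subseteq T(c)}(-1)^{|L|}\Big)\\
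&=\dim U_F\cdot\big|\{c\in\up R/G: T(c)=\emptyset\}\big|\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\section{Arithmetic actions}\label{sec:arith}

Let $\GS$ be arithmetic and $X\in\up A$. The bijection $W(A)\to\up A$, $\gamma\mapsto\gamma.X$, turns left multiplication by $h_A(g)$ into the action of $g$. Therefore
\begin{equation}\label{eq:index}
m(A)=[W(A):h_A(G)].
\end{equation}

\begin{proof}[Proof of Theorem C]
By Theorems A and B, only (A.1.1) remains. Let $e\notin A$, with $A\cup e\in\uC$ and $\rkE(A\cup e)=\rkE(A)$. Forgetting the coordinate $e$ is a homomorphism $W(A\cup e)\to W(A)$. It is injective by Lemma \ref{lem:lift}(b), and it maps $h_{A\cup e}(G)$ onto $h_A(G)$. By \eqref{eq:index}, $m(A\cup e)$ is then the index of $h_A(G)$ in a subgroup of $W(A)$, so it divides $m(A)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $z_e\in M(\emptyset)=\Gamma^E/h_E(G)$ be the class of a generator of $\Gamma_e$. Then $M(A)\cong M(\emptyset)/\langle z_a: a\in A\rangle$, which is a realization.

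Suppose that all $\Gamma_e\cong\ZZ$, and let $B$ be a maximal independent subset of $A$. By Lemma \ref{lem:lift}(b), an element of $G$ fixing the part $X_B$ of some $X\in\up A$ fixes $X$. Hence $h_A(G)\cong h_B(G)$. By Lemma \ref{lem:lift}(a) and \eqref{eq:index}, the latter group has finite index in $W(B)=\Gamma^B\cong\ZZ^{|B|}$. So $M(A^c)$ has rank $|A|-\rkE(A)$, which is the asserted duality of matroids.

If $W(A)$ is pure, then $\Gamma^A/W(A)$ is free. The finite group $W(A)/h_A(G)$ is then the torsion subgroup of $M(A^c)$, and its order is $m(A)$ by \eqref{eq:index}.
\end{proof}

\section{Tutte polynomials}\label{sec:tutte}

\begin{proof}[Proof of Theorem H]
Independent sets of $(E,\rkE)$ lie in $\uC$, so this matroid has the same bases as $\SG$, and each $R_B$ lies in $\uC$. Since $m$ vanishes outside $\uC$, we may split the sum defining $T_\GS$ along either partition from Proposition \ref{prop:crapo}.

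Fix a basis $B$ and put $(R,F,T)=(R_B,\IA(B),\EA(B))$. The set $R\cup I\cup L$ has corank $|F\setminus I|$ and nullity $|L|$. By \eqref{eq:prod}, \eqref{eq:k} and the binomial theorem, the interval of $B$ contributes
\begin{multline*}
\Big(\sum_{I\subseteq F}k(I)(x-1)^{|F\setminus I|}\Big)\Big(\sum_{c\in\up R/G}\ \sum_{L\subseteq T(c)}(y-1)^{|L|}\Big)\\
=\Big(\sum_{J\subseteq F}\dim U_J\;x^{|F\setminus J|}\Big)\Big(\sum_{c\in\up R/G}y^{\eta_T(c)}\Big).
\end{multline*}
By Lemma \ref{lem:avg}, $\sum_{|I|\le d}V_I=\bigoplus_{|J|\le d}U_J$. By row reduction, the number of points that lead some function in a given subspace is the dimension of that subspace. So exactly $\sum_{|J|=d}\dim U_J$ points have $\iota(p)=|F|-d$, and the first factor equals $\sum_px^{\iota(p)}$.
\end{proof}

\begin{remark}
When the $\Gamma_f$ are abelian, $\Omega_F/N_R$ is the finite abelian group $\Gamma^F/h_F(N_R)$. The space $U_J\otimes\mathbb C$ is then spanned by the characters that are nontrivial on $\Gamma_f$ exactly for $f\in J$.

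For instance, let $G=\ZZ^d$ act on the hyperplanes $\{u:\langle a_e,u\rangle=j\}$, $j\in\ZZ$, with primitive vectors $a_e\in\ZZ^d$. The characters correspond to the tuples $t\in[0,1)^F$ for which $\sum_f t_fa_f$ takes integer values on $N_R$, and such a character is trivial on $\Gamma_f$ exactly when $t_f=0$. So the $x$-factor counts the lattice points of a half-open parallelepiped by their number of zero coordinates, as in \cite[Theorem 6.3]{BM}.
\end{remark}

\end{document}
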